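\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}
\def\X{\mathcal{X}}\def\O{\mathcal{O}}\def\HH{\mathcal{H}}\def\NN{\mathcal{N}}
\def\CH{\mathrm{CH}}\def\ACH{\widehat{\mathrm{CH}}}\def\adeg{\widehat{\deg}}
\def\Num{\mathrm{Num}}\def\tr{\mathrm{tr}}\def\spe{\mathrm{sp}}\def\im{\mathrm{im}\,}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{-\baselineskip}{-0.01\baselineskip}{\bf}}
\makeatother
\def\alin#1{\subsubsection{}{\sl #1}\ : }
\numberwithin{equation}{section}
\newtheorem{lemme}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{theointro}{Theorem}\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{propsec}[subsection]{Proposition}
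\newenvironment{proof}{\noindent{\sl Proof :} }{\hfill$\Box$\par\medskip}

\title{Weight-monodromy and the arithmetic Hodge index conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Deligne's weight-monodromy conjecture over $p$-adic fields is known to follow from Grothendieck's standard conjectures in characteristic $p$. That argument uses the equality of homological and numerical equivalence. In this paper we deduce the conjecture, for all smooth proper varieties and all primes, from a statement about intersection numbers alone: the arithmetic Hodge index conjecture of Gillet and Soul\'e, taken modulo numerical equivalence. Only its equality case for vertical classes is needed. The main step is local. It bounds the failure of weight-monodromy by the specialization of one explicit homologically trivial cycle on the square of the variety. The result is conditional, and we do not prove Deligne's conjecture itself.
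\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A little history}

Let $K$ be a finite extension of $\Q_p$, let $X$ be a smooth proper variety over $K$, and let $l\neq p$ be a prime. A lift of Frobenius decomposes $V=H^i(X_{\bar K},\Q_l)$ into subspaces $V_w$ of integral weights $w$, and the monodromy operator $N$ sends $V_w$ into $V_{w-2}$. Deligne's {\em weight-monodromy conjecture} predicts that $N^j:V_{i+j}\to V_{i-j}$ is bijective for all $j\geq0$.

The analogue in equal characteristic is a theorem \cite{De,It2}. Over $K$, the known cases include
\begin{itemize}
\item varieties of dimension at most $2$ \cite{RZ,dJ},
\item varieties uniformized by Drinfeld's symmetric space \cite{It1} or by its coverings \cite{Dat},
\item complete intersections in toric varieties \cite{Sch},
\item hyper-K\"ahler varieties \cite{IZ}, and degenerations whose logarithmic special fibre lifts to characteristic zero \cite{Na}.
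\end{itemize}
These proofs either return to equal characteristic or exploit some positivity. In Dat's proof, for example, the positivity is the unitarity of the space of functions on $GL_d(K)/\Gamma$.

For a general variety, M.~Saito \cite{MS} takes the positivity from the standard conjectures over the residue field. The conjecture of Hodge type contains two assertions of different natures. One is an inequality between intersection numbers. The other says that numerically trivial cycles are homologically trivial. The inequality alone is not enough for Saito's argument. A differential of the Rapoport--Zink spectral sequence could be numerically trivial and still have a non-zero isotropic image in cohomology, and no intersection number on the special fibre would detect this.

Gillet and Soul\'e \cite{GS2} have proposed analogues of the standard conjectures for schemes over $\Z$. Their relations with the geometric conjectures and with Beilinson's height pairing \cite{Be} are studied in \cite{Ku,Ta,BGS,Zh}.

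\subsection{This article}

The main idea of this text is that such a differential is detected by {\em horizontal} cycles. Call {\em arithmetic variety} an integral regular scheme $\X$ that is flat and projective over $\Z$. Let $\ACH^*(\X)$ be its arithmetic Chow ring \cite{GS1}, tensored with $\Q$. Write $x\equiv0$ if $\adeg(xy)=0$ for all $y$ of complementary degree.

Suppose that $\dim\X=2m$ and that $L$ is an ample line bundle. For a suitable metric on $L$, with class $\hat L\in\ACH^1(\X)$, the conjectures of Gillet and Soul\'e imply
$$x\in\ACH^m(\X),\quad \hat Lx\equiv0,\quad x\not\equiv0\quad\Longrightarrow\quad(-1)^m\,\adeg(x^2)>0 .$$
For $m=1$ this is the theorem of Faltings and Hriljac. We need only a small part of this statement. Call a class {\em vertical} if it is the sum of a $\Q$-cycle supported on closed fibres and of the class $a(\eta)$ of a closed form $\eta$. For such a class the condition $\hat Lx\equiv0$ does not depend on the metric. Our hypothesis is the following form of Zariski's lemma.

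\medskip
\noindent{\bf (Z)} {\em For every arithmetic variety $\X$ of even dimension $2m$ and every ample $L$, a vertical class $x\in\ACH^m(\X)$ such that $\hat Lx\equiv0$ and $\adeg(x^2)=0$ satisfies $x\equiv0$.}

\begin{theointro}\label{A}
Assume {\rm (Z)}. Then the weight-monodromy conjecture holds for every smooth proper variety over every finite extension of $\Q_p$, for all $p$ and all $l\neq p$.
\end{theointro}

Let us make some remarks on this statement.
\begin{itemize}
\item We cannot prove (Z). The theorem therefore falls short of Deligne's conjecture, and it gives no new unconditional case.
\item The conjectures of \cite{GS2} also assert that $x\equiv0$ implies $x=0$. We do not use this part, which would bring us back to the situation of \cite{MS}. We neither assume nor deduce that homological and numerical equivalence agree in characteristic $p$.
\item We use no assumption on the sign of the height of a horizontal cycle.
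\item It follows from the theorem that, under (Z), the local $L$-factors of smooth projective varieties are independent of $l$, {\em cf} \ref{serre}.
\end{itemize}

We now describe the strategy. We draw three consequences from (Z). The first concerns varieties over $k=\bar\F_p$. We write $\Num^*$ for $\Q$-cycles modulo numerical equivalence, and consider the following inequality.

\medskip
\noindent{\bf (I$_p$)} {\em Let $W$ be smooth and projective of pure dimension $d$ over $k$, let $L$ be ample, and let $2r\leq d$. If $x\in\Num^r(W)$ is non-zero and $L^{d-2r+1}x=0$, then $(-1)^r\int L^{d-2r}x^2>0$.}

\begin{propsec}\label{P1}
{\rm (Z)} implies {\rm (I$_p$)} for every $p$.
\end{propsec}

\begin{propsec}\label{P2}
{\rm (Z)} implies the standard conjectures for smooth projective varieties over $\bar\Q$.
\end{propsec}

Proposition \ref{P2} is in the spirit of \cite{Ku,Ta}, and uses the archimedean vertical classes. The third consequence is its $p$-adic counterpart.

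Let $Z$ be a reduced projective $k$-scheme whose irreducible components $Z_a$, and their pairwise intersections, are smooth. Let $\NN^r(Z)$ be the space of families $u_a\in\Num^r(Z_a)$ such that $u_a$ and $u_b$ have the same image in $\Num^r(Z_a\cap Z_b)$. Integration gives a pairing $\langle\ ,\ \rangle:\CH_r(Z)\times\NN^r(Z)\to\Q$. The compatibility is only numerical, so $u$ need not come from a cohomology class of $Z$. The next statement therefore does not follow from specialization in cohomology.

\begin{propsec}\label{P3}
Assume {\rm (Z)}. Let $\X$ be a projective strictly semistable scheme over the integers of a number field, with geometrically connected generic fibre $X$. Let $Y$ be a geometric closed fibre. If $\alpha\in\CH_r(X)$ is homologically trivial, then its specialization $\spe(\alpha)$ is orthogonal to $\NN^r(Y)$.
\end{propsec}

The link with monodromy is our second main result, which is purely local.

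\begin{theointro}\label{B}
Assume {\rm (I$_p$)}. Let $\X$ be projective and strictly semistable over $\O_K$, of relative dimension $n$, with generic fibre $X$, geometric special fibre $Y$ and ample line bundle $L$. Let $\Gamma\in\CH_n(X\times X)$ be a correspondence such that $\spe(\Gamma\circ L)$ is orthogonal to $\NN^{n-1}(Y\times Y)$. Then $\Gamma$ acts nilpotently on the part of weight $n-1$ of the cokernel of $N$ on $H^n(X_{\bar K},\Q_l)$.
\end{theointro}

Take for $\Gamma$ the projector onto primitive middle cohomology, which is algebraic by \ref{P2}. Then $\Gamma\circ L$ is homologically trivial, so \ref{P3} applies to it. To obtain Theorem \ref{A}, it remains to see that any counterexample to Deligne's conjecture yields one of this shape over a number field.

Part \ref{S2} draws from (I$_p$) the existence of a numerical Lefschetz operator. Part \ref{S3} proves Theorem \ref{B}. Part \ref{S4} proves the three propositions above, and Part \ref{S5} proves Theorem \ref{A}. All Chow groups have rational coefficients.

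\section{Numerical correspondences}\label{S2}

In this part, varieties are smooth, projective and equidimensional over $k=\bar\F_p$, but not necessarily connected. We write $H^*$ for $l$-adic cohomology and omit Tate twists.

\subsection{Traces}

\alin{Notations} For $W$ of dimension $d$, let $R(W)=\Num^*(W\times W)$ be the algebra of numerical correspondences of all degrees. It has finite dimension over $\Q$, and transposition $f\mapsto f^t$ is an anti-involution. The K\"unneth projectors $\pi_i$ are algebraic \cite{KM}. We put $h=\sum(i-d)\pi_i$, so that $h^t=-h$. An ample class $L$ defines an element $L=L^t$ of $R(W)$ with $[h,L]=2L$.

For two correspondences $f,g$ between the same two varieties, the Lefschetz formula reads
\begin{equation}\label{lef}
\int f\cdot g=\sum_i(-1)^i\,\tr(f\circ g^t\mid H^i).
\end{equation}
The next lemma is due to Jannsen \cite{Ja}.

\begin{lemme}\label{jannsen}
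A numerically trivial correspondence from $W$ to itself is nilpotent on $H^*(W)$. The trace on $H^*(W)$ induces a linear form $\tr:R(W)\to\Q$, the pairing $\tr(fg)$ is non-degenerate, and $R(W)$ is semisimple.
\end{lemme}
\begin{proof}
The operator $\sum(-1)^i\pi_i$ is algebraic and invertible. So (\ref{lef}) shows that $\tr(fg)$ is rational, and that it vanishes for all $g$ exactly when $f$ is numerically trivial. In that case all positive powers of $f$ have trace zero, so $f$ is nilpotent. It follows that nilpotent elements of $R(W)$ have trace zero. A nilpotent ideal is thus orthogonal to $R(W)$, hence zero.
\end{proof}

\subsection{Consequences of (I$_p$)}

We assume (I$_p$) until the end of Part \ref{S3}.

\alin{The Hodge form}\label{hodge} By (I$_p$), the map $L^{d-2r}:\Num^r(W)\to\Num^{d-r}(W)$ is injective, hence bijective by duality. So $\Num^*(W)$ has a unique structure of $\mathfrak{sl}_2$-module with raising operator $L$ and with $\Num^r$ of weight $2r-d$. Let $\Lambda$ be the lowering operator, and put $w=e^Le^{-\Lambda}e^L$. If $x$ is primitive of weight $-b$, then
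$$w(L^jx/j!)=(-1)^jL^{b-j}x/(b-j)!\,.$$
Therefore $(x|y):=\int x\cdot wy$ is a symmetric form for which the $\Num^r(W)$ are mutually orthogonal, and it is definite of sign $(-1)^r$ on $\Num^r(W)$.

We need $\Lambda$ to come from a correspondence. The use of the Jacobson--Morozov theorem for such a purpose goes back to Smirnov \cite{Sm}.

\begin{prop}\label{sl2}
There is $\Lambda\in R(W)$ such that $(L,h,\Lambda)$ is an $\mathfrak{sl}_2$-triple.
\end{prop}
\begin{proof}
The semisimple algebra $R(W)$ is graded by $\mathrm{ad}\,h$. The graded Jacobson--Morozov theorem gives a triple $(L,h',\Lambda)$ with $[h,h']=0$. Then $z=h-h'$ commutes with $L$ and $h$, and we must show that $z=0$.

The element $z$ is diagonalizable with integer eigenvalues. An idempotent of $R(W)$ has non-negative trace, since by \ref{jannsen} any lift of it has eigenvalues $0$ and $1$. Hence $\tr(z^2)\geq0$. Both $h'$ and $h'^t$ lie in $[L,R(W)]$, which is orthogonal to $z$ for the trace pairing. So
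$$\tr(zz^t)=-\tr(zh)=-\tr(z^2)\leq0 .$$

Now put $c=\sum c_i\pi_i$ with $c_i=(-1)^{i(i-1)/2}$. As $c$ anticommutes with $L$, the class $cz\in\Num^d(W\times W)$ is killed by the product polarization. As $c_ic_{2d-i}=(-1)^{i+d}$, formula (\ref{lef}) shows that its self-intersection is $(-1)^d\tr(zz^t)$. If $z$ were non-zero, (I$_p$) would give $\tr(zz^t)>0$.
\end{proof}

Consequently $\Num^*(W\times W')$ carries two commuting actions of $\mathfrak{sl}_2$, by composition on the left and on the right. Their sum is the action of \ref{hodge} for the product polarization.

\section{Semistable models}\label{S3}

We keep the notations of Theorem \ref{B}.

\subsection{Harmonic classes}

\alin{Strata} Let $Y_i$ be the components of $Y$. Let $Y^{(j)}$ be the disjoint union of the intersections of $j+1$ distinct components. It is smooth of dimension $n-j$ and is polarized by $L$. Let $\rho$ be the \v Cech differential, viewed as a correspondence from $Y^{(j)}$ to $Y^{(j+1)}$. Let $\gamma=\rho^t$ be the alternating sum of Gysin maps. Both commute with $L$. Since the divisor $\sum Y_i$ is principal, we have the usual identities between Chow correspondences:
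\begin{equation}\label{rel}
\rho\rho=0,\qquad \rho\gamma+\gamma\rho=0\ \hbox{ on }Y^{(1)},\qquad \gamma\rho=-(\iota_j^*\iota_{i*})_{i,j}\ \hbox{ on }Y^{(0)}.
\end{equation}
Here $\iota_i$ is the inclusion of $Y_i$ in the total space.

Fix an auxiliary polarized variety $W$, and put $M_j=\Num^*(W\times Y^{(j)})$. The operators $\rho$, $\gamma$ and the triples $(L,h,\Lambda)$ of the $Y^{(j)}$ act on $\bigoplus M_j$ by composition on the left. Both $\rho$ and $\gamma$ commute with $L$ and have weight $1$ for $\mathrm{ad}\,h$. So each generates an $\mathfrak{sl}_2$-module of dimension at most $2$, with lowest vector
$$\rho'=[\Lambda,\rho],\qquad\hbox{respectively}\qquad\gamma'=[\Lambda,\gamma].$$
All four operators commute with the right action of $\mathfrak{sl}_2$. Moreover $\rho$ and $\gamma$ are adjoint for the intersection pairing. Their adjoints for the Hodge forms are therefore
\begin{equation}\label{adj}
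\rho^*=w^{-1}\gamma w=\pm\gamma',\qquad\gamma^*=w^{-1}\rho w=\pm\rho' .
\end{equation}
Put $\HH=\ker\rho\cap\ker\rho'\subset M_0$. The next lemma is the part we need of the Hodge theory of \cite{GN,BGS}. We prove it directly.

\begin{lemme}\label{harm}
There are decompositions, orthogonal for the Hodge form,
$$M_0=\HH\oplus(\gamma M_1+\gamma'M_1),\qquad \ker(\rho|_{M_0})=\HH\oplus\gamma\rho M_0 .$$
The first is a decomposition of $\mathfrak{sl}_2$-modules.
\end{lemme}
\begin{proof}
All subspaces involved are graded, and the form is definite in each degree. So the first decomposition follows from (\ref{adj}). Its terms are stable under $\mathfrak{sl}_2$ because the spans of $\rho,\rho'$ and of $\gamma,\gamma'$ are.

By (\ref{rel}) we have $\gamma\rho M_0\subset\ker\rho$. Let $x\in\ker\rho$ be homogeneous and orthogonal to $\gamma\rho M_0$. We must show that $y=\rho'x$ vanishes. The orthogonality says that $\gamma'y=\pm\rho^*\gamma^*x=0$. Applying $\mathrm{ad}\,\Lambda$ once and twice to $\rho\rho=0$ gives $\rho\rho'+\rho'\rho=0$ and $\rho'\rho'=0$. Hence $\rho y=\rho'y=0$. Applying it to the second identity of (\ref{rel}) gives
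$$\rho'\gamma+\rho\gamma'+\gamma'\rho+\gamma\rho'=0\quad\hbox{on }M_1 .$$
The last three terms kill $y$, so $\gamma^*\gamma y=0$ and $\gamma y=0$. This means that $\gamma\gamma^*x=0$, whence $y=\pm\gamma^*x=0$.
\end{proof}

\subsection{Action of a correspondence}

Let $\bar\Gamma$ be the closure of $\Gamma$ in $\X\times_{\O_K}\X$, base changed to the maximal unramified extension. Consider the Cartier divisors $D_i=\mathrm{pr}_1^*Y_i$ and $D'_j=\mathrm{pr}_2^*Y_j$. Lift each class $D'_j\cdot\bar\Gamma\in\CH_n(Y\times Y_j)$ to $Y^{(0)}\times Y_j$. These lifts form a correspondence $P$ from $Y^{(0)}$ to itself. The image of $P$ in $\CH_n(Y\times Y)$ is $\spe(\Gamma)$, and that of $P\circ L$ is $\spe(\Gamma\circ L)$.

\begin{lemme}\label{chain}
There are correspondences $P'$ on $Y^{(0)}$ and $P''$ on $Y^{(1)}$ such that
$$P\gamma\rho=\gamma\rho P'\qquad\hbox{and}\qquad\rho P=P''\rho .$$
\end{lemme}
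\begin{proof}
We use the commutativity of intersection with Cartier divisors \cite[2.4 and 20.1]{Fu}. Define $P'$ by lifting the classes $D_i\cdot\bar\Gamma$ to $Y_i\times Y^{(0)}$. By (\ref{rel}), the components on $Y_i\times Y_j$ of $-P\gamma\rho$ and $-\gamma\rho P'$ are $D_i\cdot D'_j\cdot\bar\Gamma$ and $D'_j\cdot D_i\cdot\bar\Gamma$. These are equal.

Let $T=Y_j\cap Y_{j'}$. The component of $\rho P$ on $Y^{(0)}\times T$ has image $\pm(D'_j\cdot D'_{j'}-D'_{j'}\cdot D'_j)\cdot\bar\Gamma=0$ in $\CH_*(Y\times T)$. The exact sequence
$$\CH_*(Y^{(1)}\times T)\longrightarrow\CH_*(Y^{(0)}\times T)\longrightarrow\CH_*(Y\times T)\longrightarrow0,$$
whose first map is composition with $\rho$ on the right, now provides $P''$.
\end{proof}

In particular $P$ acts on the $l$-adic space
$$A=\ker\big(\rho:H^{n+1}(Y^{(0)})\to H^{n+1}(Y^{(1)})\big)\big/\gamma\rho\,H^{n-1}(Y^{(0)}).$$

\begin{lemme}\label{link}
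The part of weight $n-1$ of the cokernel of $N$ on $H^n(X_{\bar K})$ embeds in $A$, and this embedding intertwines $\Gamma$ and $P$.
\end{lemme}
\begin{proof}
Let $\X^{nr}$ and $X^{nr}$ be the base changes to the maximal unramified extension. Inertia acts unipotently \cite{RZ}, so the Hochschild--Serre sequence embeds $(\mathrm{coker}\,N)(-1)$ in $H^{n+1}(X^{nr})$. This embedding commutes with $\Gamma$. It suffices to identify the part of weight $n+1$ of $H^{n+1}(X^{nr})$ with $A$. Consider the exact sequence
$$H^{n+1}_Y(\X^{nr})\to H^{n+1}(\X^{nr})\to H^{n+1}(X^{nr})\to H^{n+2}_Y(\X^{nr}).$$
The space $H^i(\X^{nr})=H^i(Y)$ has weights $\leq i$, and its part of weight $i$ is the kernel of $\rho$ on $H^i(Y^{(0)})$. By purity, $H^i_Y(\X^{nr})$ is dual to $H^{2n+2-i}(Y)(n+1)$. So it has weights $\geq i$, and its part of weight $i$ is the image of $H^{i-2}(Y^{(0)})(-1)$. The identification now follows from the third identity of (\ref{rel}).

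It remains to compare the actions. By linearity and \cite[6.5]{dJ}, we may suppose that $\bar\Gamma=(f,g)_*[\mathcal T]$. Here $\mathcal T$ is regular, flat and projective of relative dimension $n$, and the reduced components $T_a$ of its special fibre are smooth. The operator $g_*f^*$ on $H^*(\X^{nr})$ restricts to $\Gamma$ on $H^*(X^{nr})$. Write $g^*Y_j=\sum m_aT_a$. Base change for Gysin maps \cite{Ri} gives
$$\iota_j^*g_*f^*x=\sum_a m_a\,(g|_{T_a})_*\big(f^*x|_{T_a}\big).$$
The right-hand side is the action on $x$ of the cycle $D'_j\cdot\bar\Gamma$. It is thus the $j$-th component of $P(x|_{Y^{(0)}})$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By \ref{link}, it suffices to show that $P$ is nilpotent on $A$. We apply \ref{harm} with $W=Y^{(0)}$, so that $M_0$ is the algebra $R=R(Y^{(0)})$.

\alin{The harmonic projector} The two terms of the first decomposition of \ref{harm} are right ideals. They are therefore $eR$ and $(1-e)R$ for an idempotent $e$ of degree zero. We have $\rho e=0$. We also have $e\gamma a=0$ for all $a\in M_1$, hence $e\gamma=0$ by (\ref{lef}).

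Let $v\in\Num^{n-1}(Y^{(0)}\times Y^{(0)})$ and put $u=eve$. The relation $\rho u=0$ says that the components of $u$ on $Y_i\times Y_j$ and $Y_i\times Y_{j'}$ agree numerically on their intersection. The relation $u\gamma=0$ says the same for $Y_i\times Y_j$ and $Y_{i'}\times Y_j$. So $u$ and $u^t$ belong to $\NN^{n-1}(Y\times Y)$. The hypothesis of the theorem gives $\int(PL)\cdot u^t=0$. Since $v$ is arbitrary, (\ref{lef}) and \ref{jannsen} give
\begin{equation}\label{key}
ePLe=0\quad\hbox{in }R.
\end{equation}

\alin{A numerical homotopy} Put $Q=P\pi_{n+1}$. We claim that left multiplication by $Q$ sends $\ker\rho=\HH\oplus\gamma\rho R$ into $\gamma\rho R$.

For the second term, use $Q\gamma\rho=\gamma\rho P'\pi_{n-1}$. For the first, note that $\pi_{n+1}\HH$ is the subspace of weight $1$ of the $\mathfrak{sl}_2$-module $\HH$, so it lies in $L\HH$. Now $PL\HH$ lies in $\ker\rho$ by \ref{chain}, and in $(1-e)R$ by (\ref{key}). The intersection of these two spaces is $\gamma\rho R$. This proves the claim.

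The operator $\gamma'\rho=\pm\rho^*\rho$ on $R$ is semisimple, with kernel $\ker\rho$. Hence there is a polynomial $q$ with $q(0)=1$ such that $e_1=q(\gamma'\rho)$ lies in $\ker\rho$. The claim gives $Qe_1=\gamma\rho a$ for some correspondence $a$, and $Q(1-e_1)$ has the form $b\rho$. Thus
$$Q=\gamma\rho a+b\rho\quad\hbox{in }R.$$

\alin{Return to cohomology} Represent $a$ and $b$ by cycles, and put $\nu=Q-\gamma\rho a-b\rho$. This correspondence is numerically trivial, so it is nilpotent on $H^*(Y^{(0)})$ by \ref{jannsen}. On the cohomological kernel of $\rho$, it is congruent to $Q$ modulo the image of $\gamma\rho$. It therefore preserves this kernel and this image, and it induces the same operator as $Q$ on the quotient. So $P$ is nilpotent on $A$, which proves Theorem \ref{B}.\hfill$\Box$

\section{Arithmetic varieties}\label{S4}

We assume (Z) throughout this part.

\subsection{Reminders}

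\alin{Vertical classes} For $y\in\ACH^*(\X)$, let $\omega(y)$ be its curvature form. It represents the cohomology class of the generic fibre $y_\Q$. Let $V$ be a smooth closed subscheme of the fibre above $p$, let $z$ be a cycle on $V$, and let $\eta$ be a form. In complementary degrees we have \cite{GS1}
\begin{equation}\label{vert}
\adeg(z\cdot y)=\log p\int_{V/\F_p}z\cdot y|_V,\qquad\adeg(a(\eta)\cdot y)=\frac12\int_{\X(\mathbb C)}\eta\wedge\omega(y).
\end{equation}
Forms of type $(j,j)$ are taken real and of sign $(-1)^j$ under complex conjugation on $\X(\mathbb C)$. We write $H^{j,j}$ for the corresponding cohomology. These spaces satisfy Poincar\'e duality and hard Lefschetz. Vertical classes have zero curvature.

\alin{Alterations} Call an arithmetic variety {\em semistable} if it is as in \ref{P3}.

\begin{fact}[{\cite[8.2]{dJ}}]\label{alt}
Every integral scheme that is flat and projective over the integers of a number field admits an alteration by a semistable arithmetic variety, defined over a finite extension.
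\end{fact}

\subsection{Proof of Proposition \ref{P1}}

\begin{lemme}\label{aniso}
Let $W$ be smooth and projective of pure dimension $2r$ over $k$, with ample class $H$. If $x\in\Num^r(W)$ satisfies $Hx=0$ and $\int x^2=0$, then $x=0$.
\end{lemme}
\begin{proof}
Descend $W$, $H$ and a cycle representing $x$ to a finite field, and view $W$ as a scheme over $\F_p$. This does not affect numerical triviality.

{\em First step: an embedding whose normal bundle has trivial Chern classes.} We may suppose that $H$ is very ample. Choose $a_0$, then $a_1$, such that $T_W\otimes H^{a_0}$ and $H^{a_1}\otimes\det(T_W\otimes H^{a_0})^{-1}$ are globally generated. Together with $H$, these bundles embed $W$ in a product $B$ of a Grassmannian and two projective spaces over $\Z$. The ample bundle $\O(1,1,1)$ restricts to a power of $H$. The class of the normal bundle of $W$ in $B$ is $[T_{B/\Z}]-[T_W]+[\O]$, so it is the restriction of some $\kappa\in K_0(B)$.

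Every class of $K_0(B)$ has the form $[E]-[\O^e]$ with $E$ a vector bundle. Indeed, every bundle is a quotient of a sum of negative line bundles, and these are subbundles of trivial bundles. Write $-\kappa$ in this form, and embed $W$ in the zero section of the projective completion $\bar E$ of $E$. Put $s=e-1$ and
$$\X_0=\bar E\times\P^s\times\P^1,\qquad C_t=W\times\P^s\times\{t\}\quad(t=0,\infty).$$
The normal bundle of $C_t$ has class $[\O^{s+2}]$. There is an ample class $L_0$ on $\X_0$ whose restriction to $C_t$ is $aH+\theta$, where $a>0$ and $\theta$ is the hyperplane class of $\P^s$.

{\em Second step: a vertical class.} Let $\X$ be the blow-up of $\X_0$ along $C_0\sqcup C_\infty$. It is an arithmetic variety of dimension $2m$, with $m=r+s+1$. Let $j_t:E_t\to\X$ be the exceptional divisors, and put $\xi=-E_t|_{E_t}$. Then $\CH^*(E_t)=\CH^*(C_t)[\xi]/(\xi^{s+2})$. For large $b$, the class $L=bL_0-E_0-E_\infty$ is ample, and it restricts to $abH+b\theta+\xi$. Put
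$$x'=x\sum_{i=0}^s(-b\theta)^i\xi^{s-i},\qquad z=j_{0*}x'-j_{\infty*}x'\in\ACH^m(\X).$$
On $E_t$, the class $Lx'$ is numerically equivalent to $x\xi^{s+1}$.

Any $y\in\CH^{m-1}(\X)$ is the sum of the pull-back of a class $y_0$ on $\X_0$ and of classes supported on the $E_t$. The latter restrict to multiples of $\xi$. Hence
$$\int_{E_t}Lx'\cdot y=\int_{C_t}x\cdot y_0 ,$$
which does not depend on $t$. By (\ref{vert}), $\hat Lz\equiv0$. Also $\adeg(z^2)=-2\log p\int_{E_0}\xi x'^2$ is a multiple of $\int x^2$, so it vanishes. Thus (Z) gives $z\equiv0$. Finally, for $v\in\CH^r(W)$ we have
$$\adeg\big(z\cdot j_{0*}(v\theta^s)\big)=-\log p\int_Wxv .$$
So $x$ is numerically trivial.
\end{proof}

\alin{The sign} Let $x\neq0$ be primitive of middle degree $r$ on $W$. By the lemma, $\int x^2\neq0$. Suppose that $(-1)^r\int x^2=-a<0$. After scaling $x$, we may take $a$ to be an integer. On $\P^r\times\P^r$, the primitive class $y=\sum(-1)^i\theta_1^i\theta_2^{r-i}$ satisfies $(-1)^r\int y^2=r+1$. Form the disjoint union of $W$ and $a(r+1)$ copies of $\P^r\times\P^r$. There the class $((r+1)x,y,\dots,y)$ is primitive, non-zero and of square zero. This contradicts the lemma, so (I$_p$) holds in middle degree.

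\alin{The other degrees} Let $x$ be as in (I$_p$), and put $s=d-2r$. On $W\times\P^s$, the class $z=\sum_{i=0}^s(-L)^ix\,\theta^{s-i}$ is non-zero, has middle degree $r+s$, and is killed by $L+\theta$. We have $\int z^2=(-1)^s(s+1)\int L^sx^2$, and (I$_p$) follows.\hfill$\Box$

\subsection{Proof of Proposition \ref{P2}}

Let $\X$ be an arithmetic variety of dimension $n+1$, with ample class $L$. Let $A^j\subset H^{j,j}$ be the real span of the classes of cycles on the generic fibre.

Suppose first that $n=2m-1$. Let $\eta$ be a closed $(m-1,m-1)$-form orthogonal to $LA^{m-1}$. By (\ref{vert}), $\hat La(\eta)\equiv0$ and $\adeg(a(\eta)^2)=0$. So $a(\eta)\equiv0$, which says that $\eta$ is orthogonal to $A^m$. Hence $A^m=LA^{m-1}$.

For general $n$, let $\alpha\in A^{n-j}$ with $s=n-2j-1\geq0$. The case just treated, applied to $\X\times\P^s$, gives $\alpha=(L+\theta)\sum_{i=0}^s\beta_i\theta^i$ with $\beta_i\in A^{n-j-1-i}$. Comparing coefficients, we get $\alpha=(-1)^sL^{s+1}\beta_s$. So $L^{n-2j}A^j=A^{n-j}$.

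Thus $A^*$ is stable under the Lefschetz decomposition. By the Hodge--Riemann relations, the intersection pairing is non-degenerate on it \cite{Li}. So homological and numerical equivalence agree for cycles on the generic fibre of $\X$.

Now take a numerically trivial cycle on any smooth projective variety over $\bar\Q$. By \ref{alt}, it pulls back under an alteration to such a generic fibre. Pull-back preserves numerical triviality and is injective on cohomology, so the cycle is homologically trivial. In characteristic zero, this property for all varieties implies the standard conjectures \cite{Kl}. In particular the K\"unneth projectors and the projectors onto primitive cohomology are algebraic.\hfill$\Box$

\subsection{Proof of Proposition \ref{P3}}

\alin{Functoriality}\label{fonct} Let $g:Z'\to Z$ be a morphism of schemes for which $\NN^*$ is defined. Each component of $Z'$ maps into a component of $Z$, and pulling back from that component defines $g^*:\NN^*(Z)\to\NN^*(Z')$. The result does not depend on the choice, and $\langle g_*z,u\rangle=\langle z,g^*u\rangle$. Specialization commutes with proper push-forward and with extension of the base \cite[20.3]{Fu}. So a morphism $g$ of models satisfies
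$$\langle\spe(g_*\alpha),u\rangle=\langle\spe(\alpha),g^*u\rangle$$
for cycles $\alpha$ on the geometric generic fibre.

Let $\X$ be semistable of relative dimension $n$. For $y\in\CH^c(\X)$, the sum of the classes $y|_{Y_i}$ is the intersection of $y$ with the fibre. In $\CH_*(Y)$, this is $\spe(y_\Q)$. Hence
\begin{equation}\label{spf}
\sum_i\int_{Y_i}u_i\cdot y|_{Y_i}=\langle\spe(y_\Q),u\rangle\qquad\hbox{for }u\in\NN^{n-c}(Y).
\end{equation}

We prove the proposition by induction on the codimension $c$ of $\alpha$, for all $\X$ at once. The case $c=0$ is trivial. Let $c\geq1$ and $u\in\NN^{n-c}(Y)$.

\alin{The case $n=2c-1$} The class $\spe(\alpha)$ is defined over the residue field $\F_q$. We may therefore replace $u$ by its average under $\mathrm{Gal}(k/\F_q)$. Then $\sum u_i$ is represented by a vertical cycle $\phi$ of codimension $c$ on $\X$. By (\ref{vert}) and (\ref{spf}),
$$\adeg(\phi\,y)=\log q\,\langle\spe(y_\Q),u\rangle,\qquad\adeg(\hat L\,\phi\,y')=\log q\,\langle\spe(y'_\Q),Lu\rangle$$
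for $y\in\ACH^c(\X)$ and $y'\in\ACH^{c-1}(\X)$. The first formula gives $\adeg(\phi^2)=0$.

By induction, the second expression depends only on the cohomology class of $y'_\Q$. Cycle classes are rational, so this $\Q$-linear form extends to a real linear form on $H^{c-1,c-1}$. By hard Lefschetz and duality, there is a closed $(c-1,c-1)$-form $\eta$ such that
$$\adeg(\hat L\,\phi\,y')=\adeg(\hat L\,a(\eta)\,y')\quad\hbox{for all }y' .$$
The vertical class $x=\phi-a(\eta)$ then satisfies $\hat Lx\equiv0$ and $\adeg(x^2)=0$. So $x\equiv0$ by (Z). If $y$ is an arithmetic lift of $\alpha$, then $\omega(y)$ is exact, and
$$\log q\,\langle\spe(\alpha),u\rangle=\adeg(\phi\,y)=\frac12\int\eta\wedge\omega(y)=0 .$$

\alin{The case $n<2c-1$} Put $s=2c-1-n$. Apply the preceding case to $\X\times\P^s$, the cycle $\alpha\times\P^s$ and the family $u\,\theta^s$.

\alin{The case $n\geq2c$} We use induction on $n$. By \ref{P1}, we may apply \ref{harm} with $W$ a point. Then $\NN^*(Y)=\HH\oplus\gamma\rho M_0$. For the intersection pairing, the second term is orthogonal to $\NN^*(Y)$. The pairing is non-degenerate on $\HH$, because $\HH$ is stable under $w$.

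Restrict an extension of $\alpha$ to the $Y_i$. We obtain an element of $\NN^c(Y)$, and we let $x$ be its component in $\HH$. By (\ref{spf}),
$$\langle\spe(\alpha),u\rangle=\int xu ,$$
so it suffices to show that $x=0$.

Choose a smooth section of $X$ by a multiple of $L$. It is geometrically connected since $n\geq2$. Take a semistable alteration of its closure. The pull-back of $\alpha$ to it is homologically trivial of codimension $c$, and its push-forward is a non-zero multiple of $L\alpha$. The case $n-1$ and \ref{fonct} give $\int Lx\cdot u'=0$ for all $u'\in\NN^{n-c-1}(Y)$. Hence $Lx=0$.

If $n>2c$, then $x=0$ by \ref{hodge}. If $n=2c$, then $x$ is primitive and $\int x^2=\int_X\alpha^2=0$, so $x=0$ by (I$_p$).\hfill$\Box$

\section{Monodromy}\label{S5}

\subsection{Reduction to one weight}

The weight-monodromy conjecture is insensitive to finite extensions of $K$. If $X'\to X$ is an alteration of smooth proper varieties, then $H^i(X_{\bar K})$ is a direct summand of $H^i(X'_{\bar K})$. So it suffices to consider projective, geometrically connected varieties.

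\alin{Descent to a number field}\label{kisin} Choose a number field $F_0$ dense in $K$. The variety $X$ is the fibre, at a point of $S(K)$, of a smooth projective family over a smooth $F_0$-variety $S$. By Kisin's theorem \cite{Ki}, the isomorphism class of the Galois representation on the stalk of a lisse $l$-adic sheaf is locally constant on $S(K)$. The points of $S(K)$ that are algebraic over $F_0$ are dense, by the implicit function theorem. We may therefore suppose that $X$ is defined over a number field contained in $K$.

Fix an embedding $\bar\Q\subset\bar K$. Say that $H^n(X)$ is {\em defective} if the cokernel of $N$ on it has a non-zero part of weight $n-1$.

\begin{lemme}\label{defect}
If the conjecture fails for some smooth projective variety over a number field, then some such variety has a defective cohomology group.
\end{lemme}
\begin{proof}
This is a variant of Deligne's tensor product argument \cite[1.8]{De}. As a graded space with the operator $N$, the group $H^i(X)$ is a sum of Jordan strings $S(c,b)$, with weights $c+b,c+b-2,\dots,c-b$. The conjecture says that all the centres $c$ equal $i$. By duality and hard Lefschetz, the centres are symmetric about $i$. So a counterexample has a summand $S(i-a,b)$ with $a\geq1$.

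Let $E$ be an elliptic curve over $\Q$ with multiplicative reduction at $p$. Then $H^j(E^j)$ has the summand $\mathrm{Sym}^jH^1(E)=S(j,j)$. Put $n=i+b+a-1$. The group $H^n(X\times E^{b+a-1})$ has the summand
$$S(i-a,b)\otimes S(b,b)\otimes S(a-1,a-1).$$
By the Clebsch--Gordan rule, this contains $S(i+b-1,a-1)$ as a summand. The top weight of that string is $n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Assume (Z), and suppose that the conjecture fails. By \ref{kisin} and \ref{defect}, there is a least integer $n$ such that $H^n(X)$ is defective for some smooth projective $X$ over a number field. Hard Lefschetz and the minimality of $n$ show that $\dim X\geq n$. By hard Lefschetz again, $H^n(X)$ is a direct summand of the cohomology of a smooth linear section of dimension $n$. Using \ref{alt}, we may thus suppose that $X$ has dimension $n$ and is the generic fibre of a semistable arithmetic variety $\X$.

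Fix an ample $L$ on $\X$. We have
$$H^n(X)=H^n_{\rm prim}(X)\oplus H^{n-2}(X)(-1).$$
By minimality, $H^{n-2}(X)$ is not defective. So the part of weight $n-1$ of $\mathrm{coker}\,N$ comes from $H^n_{\rm prim}(X)$, and it is non-zero.

By \ref{P2}, the projector onto $H^n_{\rm prim}(X)$ is the class of a cycle $\Gamma$. After averaging under Galois, we may suppose that $\Gamma$ is defined over the base field. The cycle $\Gamma\circ L$ is homologically trivial. Let $g$ be a semistable alteration of the fibre square of $\X$. By \ref{fonct} and \ref{P3},
$$\deg(g)\,\langle\spe(\Gamma\circ L),u\rangle=\langle\spe(g^*(\Gamma\circ L)),g^*u\rangle=0$$
for all $u\in\NN^{n-1}(Y\times Y)$.

Since (I$_p$) holds by \ref{P1}, Theorem \ref{B} applies. It says that $\Gamma$ is nilpotent on the part of weight $n-1$ of $\mathrm{coker}\,N$. But $\Gamma$ is the identity on this non-zero space. This contradiction proves the theorem.\hfill$\Box$

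\begin{coro}\label{serre}
Assume {\rm (Z)}. For $X$ smooth and projective over $K$, the polynomial
$$\det\big(1-T\,\mathrm{Frob}\mid H^i(X_{\bar K},\Q_l)^{I_K}\big)$$
has rational coefficients and does not depend on $l\neq p$.
\end{coro}
\begin{proof}
The deduction is that of T.~Saito \cite{TS}. Given two primes $l$ and $l'$, we may suppose by \ref{kisin} that $X$ is defined over a number field. Its K\"unneth projectors are then algebraic by \ref{P2}. By \cite[Theorem 0.1]{TS}, the alternating trace of a correspondence composed with an element of the Weil group is rational and independent of $l$. The same therefore holds for the trace of an element of the Weil group on $H^i$. Finally, Theorem \ref{A} determines $N$, up to isomorphism and Frobenius semisimplification, from these traces.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} A. Beilinson, {\em Height pairing between algebraic cycles}, Lecture Notes in Math. 1289 (1987).
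\bibitem{BGS} S. Bloch, H. Gillet, C. Soul\'e, {\em Algebraic cycles on degenerate fibers}, in Arithmetic Geometry (Cortona 1994), Cambridge Univ. Press, 1997.
\bibitem{Dat} J.-F. Dat, {\em Th\'eorie de Lubin-Tate non-ab\'elienne et repr\'esentations elliptiques}, Invent. Math. 169 (2007).
\bibitem{dJ} A. J. de Jong, {\em Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem{De} P. Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{Fu} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GS1} H. Gillet, C. Soul\'e, {\em Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990).
\bibitem{GS2} H. Gillet, C. Soul\'e, {\em Arithmetic analogs of the standard conjectures}, Proc. Sympos. Pure Math. 55, Part 1 (1994).
\bibitem{GN} F. Guill\'en, V. Navarro Aznar, {\em Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990).
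\bibitem{IZ} K. Ito, H. Zou, {\em Semisimplicity, purity and Mumford-Tate conjecture for hyper-K\"ahler varieties}, arXiv:2610.07890.
\bibitem{It1} T. Ito, {\em Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. 159 (2005).
\bibitem{It2} T. Ito, {\em Weight-monodromy conjecture over equal characteristic local fields}, Amer. J. Math. 127 (2005).
\bibitem{Ja} U. Jannsen, {\em Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).
\bibitem{KM} N. Katz, W. Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem{Ki} M. Kisin, {\em Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999).
\bibitem{Kl} S. Kleiman, {\em The standard conjectures}, Proc. Sympos. Pure Math. 55, Part 1 (1994).
\bibitem{Ku} K. K\"unnemann, {\em Some remarks on the arithmetic Hodge index conjecture}, Compositio Math. 99 (1995).
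\bibitem{Li} D. Lieberman, {\em Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. 90 (1968).
\bibitem{Na} Y. Nakkajima, {\em A wide class of new examples where the monodromy-weight conjecture holds}, arXiv:2612.24613.
\bibitem{RZ} M. Rapoport, T. Zink, {\em \"Uber die lokale Zetafunktion von Shimuravariet\"aten}, Invent. Math. 68 (1982).
\bibitem{Ri} J. Riou, {\em Classes de Chern, morphismes de Gysin, puret\'e absolue}, Expos\'e XVI in Ast\'erisque 363--364 (2014).
\bibitem{MS} M. Saito, {\em Monodromy filtration and positivity}, arXiv:math/0006162.
\bibitem{TS} T. Saito, {\em Weight spectral sequences and independence of $l$}, J. Inst. Math. Jussieu 2 (2003).
\bibitem{Sch} P. Scholze, {\em Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).
\bibitem{Sm} O. Smirnov, {\em Graded associative algebras and Grothendieck standard conjectures}, Invent. Math. 128 (1997).
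\bibitem{Ta} Y. Takeda, {\em A relation between standard conjectures and their arithmetic analogues}, arXiv:alg-geom/9608003.
\bibitem{Zh} S.-W. Zhang, {\em Standard conjectures and height pairings}, arXiv:2009.07089.
\end{thebibliography}

\end{document}
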